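\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremMain}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\init}{\mathrm{in}}
\newcommand{\gin}{\mathrm{gin}}
\newcommand{\soc}{\mathrm{Soc}}
\newcommand{\se}{\subseteq}
\newcommand{\la}{\longrightarrow}
\newcommand{\tR}{\widetilde R}

\title[Lefschetz properties for diagonal initial ideals]{The classification of the Lefschetz properties for diagonal initial ideals of determinantal ideals in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

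\begin{abstract}
Let $\init(I_t)\se R$ be the diagonal initial ideal of the ideal of $t$-minors of a generic $m\times n$ matrix, where $2\le t\le m\le n$. Over any infinite field, we prove that $R/\init(I_t)$ has the strong Lefschetz property exactly when $t=m$, or $m=n=t+1$, or $(t,m,n)$ is $(2,3,4)$ or $(2,3,5)$. The weak Lefschetz property holds in just one further case, $(3,4,5)$. For all $t,m,n$ we also determine which powers of a general linear form act injectively in which degrees, and we compute the rank in the first degree where the weak Lefschetz property can fail. As an application, we answer a question of Yu by showing that $I_t$ and $\init(I_t)$ have the same generic initial ideal when $m=n=t+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an infinite field. An \emph{Artinian reduction} of a standard graded Cohen--Macaulay $K$-algebra is its quotient by a linear system of parameters. The algebra has the \emph{strong Lefschetz property (SLP)} if there are an Artinian reduction $A$ and a linear form $L$ such that each map
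$$\times L^s\colon A_j\la A_{j+s}\qquad(j\ge0,\ s\ge1)$$
is injective or surjective. Requiring this only for $s=1$ defines the \emph{weak Lefschetz property (WLP)}. Both properties pass from an initial ideal to the original ideal, by results of Wiebe \cite[Proposition 2.9]{Wi} and Murai \cite[Lemma 3.3]{Mu}.

Murai asked whether the converse holds for square-free initial ideals, and Yu \cite{Yu} found counterexamples among determinantal ideals. Let $X$ be an $m\times n$ matrix of indeterminates, $R=K[X]$, and $I_t$ the ideal of $t$-minors of $X$. After transposing, we may assume that $2\le t\le m\le n$. The initial ideal $\init(I_t)$ for a diagonal monomial order is generated by the main diagonal terms of the $t$-minors \cite{Na}. It has height $h=(m-t+1)(n-t+1)$, and $R/\init(I_t)$ is Cohen--Macaulay \cite[Theorems 3.4.6 and 4.4.5]{BCRV}.

In characteristic zero, the Main Theorem of \cite{Yu} says that $R/\init(I_t)$ has the SLP for $t=m$. For $t<m$, it says that the WLP fails if $t=2$ and $mn\ge16$, if $t=3$ and $mn\ge24$, or if $t\ge4$ and $mn\ge(t+1)(t+2)$. The case $(t,m,n)=(4,5,6)$ and several small cases below these bounds are settled there by computer. The infinite family $m=n=t+1$ is left open, and the sharpness of the bounds is reduced to the following question, in which $\gin$ is the reverse lexicographic generic initial ideal.

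\begin{question}[{Yu \cite[Question 2]{Yu}}]\label{yuq}
If $m=n=t+1$, are $\gin(\init(I_t))$ and $\gin(I_t)$ always equal?
\end{question}

We settle the open family and remove the assumption on the characteristic. No proof below uses a computer.

\begin{theoremMain}
Let $K$ be any infinite field and let $2\le t\le m\le n$. Then $R/\init(I_t)$ has the SLP if and only if one of the following holds:
\begin{itemize}
\item[$i$)] $t=m$;
\item[$ii$)] $m=n=t+1$;
\item[$iii$)] $(t,m,n)\in\{(2,3,4),(2,3,5)\}$.
\end{itemize}
It has the WLP if and only if it has the SLP or $(t,m,n)=(3,4,5)$.
\end{theoremMain}

The classification rests on two exact results about individual multiplication maps. In both, $A$ is a general Artinian reduction of $R/\init(I_t)$ and $L$ is a general linear form. The top degree of $A$ is $(m-t+1)(t-1)$.

\begin{theorem}\label{inj}
Let $0\le j\le(m-t+1)(t-1)$ and $s\ge1$. Then $\times L^s\colon A_j\to A_{j+s}$ is injective if and only if
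$$s\le(m-t+1)(t-1-j).$$
If this inequality fails, the map is not injective for any Artinian reduction and any linear form.
\end{theorem}

\begin{theorem}\label{ker}
Let $t<m$. The kernel of $\times L\colon A_{t-1}\to A_t$ has dimension
$$\kappa=\begin{cases}\binom{t+1}2,&\text{if }m=n=t+1,\\ 2t-1,&\text{if }(m,n)=(t+1,t+2),\\ t,&\text{otherwise,}\end{cases}$$
and its cokernel has dimension $\binom{h+t-2}{t}-\binom mt\binom nt+\kappa$.
\end{theorem}

The inequality $\kappa\ge t$ follows from Yu's bound $\beta_{h,h+t-1}(R/\init(I_t))\ge t$ \cite[Theorem 1.2]{Yu}. As an application of the Main Theorem, Corollary \ref{gin} answers Question \ref{yuq} affirmatively and gives the common generic initial ideal explicitly. This also proves a conjecture of Gopalakrishnan \cite{Go} on Gr\"obner bases of submaximal minors.

Our starting point is the observation of Fl\o ystad, Greve and Herzog \cite{FGH} that $\init(I_t)$ is a specialization of a letterplace ideal. The main step is a filtration of $A$ by shifted complete intersections generated by products of linear forms. For general factors, these complete intersections have the SLP in every characteristic by an argument of Murai \cite{Mu}.

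Section \ref{pre} recalls these two ingredients. In Section \ref{study} we construct the filtration and prove Theorems \ref{inj} and \ref{ker}. Section \ref{lef} contains the proof of the Main Theorem and the application.

\section{Preliminaries}\label{pre}

Throughout the paper we put
$$r=t-1,\qquad a=m-r,\qquad b=n-r,\qquad S=K[Y_1,\dots,Y_h],$$
so that $1\le a\le b$ and $h=ab$.

\subsection{Artinian reductions and general linear forms}
Give $P=P_{a,b}=\{1,\dots,a\}\times\{1,\dots,b\}$ the componentwise order. A \emph{$d$-multichain} is a sequence $p_0\le\dots\le p_{d-1}$. For $p=(i,j)$ and an integer $k$, write $p+k=(i+k,j+k)$. The generators of $\init(I_t)$ are then the monomials $X_{p_0}X_{p_1+1}\cdots X_{p_r+r}$, one for each of the $\binom mt\binom nt$ $t$-multichains of $P$. For an $m\times n$ matrix $\ell=(\ell_{ij})$ of linear forms of $S$, set
$$J(\ell)=(\ell_{p_0}\ell_{p_1+1}\cdots\ell_{p_r+r}\mid p_0\le\dots\le p_r\text{ in }P).$$
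If $S/J(\ell)$ is Artinian, the entries of $\ell$ span $S_1$, so the kernel of the map $R\to S$, $X_{ij}\mapsto\ell_{ij}$, is generated by a linear system of parameters of $R/\init(I_t)$. Conversely, each linear system of parameters gives such a map. Hence the Artinian reductions of $R/\init(I_t)$ are exactly the Artinian rings $S/J(\ell)$.

A property holds for \emph{general} linear forms if it holds on a nonempty Zariski open subset of the affine space of their coefficients. Since $K$ is infinite, finitely many such properties can be imposed together. For forms that depend polynomially on parameters, linear independence is an open condition, and so is the vanishing of a given graded component of the quotient by these forms. One example therefore proves such a condition for general parameters. In Theorems \ref{inj} and \ref{ker}, the pair $(\ell,L)$ is general and $A=S/J(\ell)$.

\subsection{Complete intersections of products of linear forms}
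In characteristic zero, the next lemma follows from Stanley's theorem on monomial complete intersections \cite{St}. In arbitrary characteristic it is a case of Murai's theorem on strongly edge decomposable complexes \cite[Section 3]{Mu}. We include a short algebraic version of his contraction argument.

\begin{lemma}\label{ci}
For $1\le i\le h$, let $F_i\in S$ be a product of $d_i\ge1$ linear forms. Set $B=S/(F_1,\dots,F_h)$ and $e=\sum_i(d_i-1)$. If all the factors and $L$ are general, then $B$ is Artinian and $\times L^{e-2i}\colon B_i\to B_{e-i}$ is bijective for $0\le i\le e/2$. In particular, $\times L^s$ is injective on $B_i$ whenever $2i+s\le e$.
\end{lemma}

\begin{proof}
An Artinian complete intersection has a symmetric Hilbert function. So it suffices to find one example satisfying the open conditions
\begin{equation}\label{star}
B_{e+1}=0,\qquad (B/L^{e-2i}B)_{e-i}=0\quad\text{for }0\le i\le e/2.
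\end{equation}
We use induction on $e$ and, for fixed $e$, on the number of $d_i$ greater than $1$. If $d_2=\dots=d_h=1$, take $F_1=Y_1^{e+1}$, $F_i=Y_i$ for $i\ge2$, and $L=Y_1$.

After reordering, we may now assume $d_1,d_2\ge2$. Let $u,v,L$ be general linear forms, and let $F,G,F_3,\dots,F_h$ be products of general linear forms, of degrees $d_1-1,d_2-1,d_3,\dots,d_h$. For $\varepsilon\in K$, set
$$B^\varepsilon=S/(uF,\ (u+\varepsilon v)G,\ vFG,\ F_3,\dots,F_h).$$
The inductive hypothesis applies to $B'=S/(F,G,F_3,\dots,F_h)$, of socle degree $e-2$, and to $B''=S/(u,vFG,F_3,\dots,F_h)$, of socle degree $e$. Thus both $B'(-1)$ and $B''$ satisfy \eqref{star}. The exact sequence
$$B'(-1)\stackrel{\times u}{\la}B^0\la B''\la0$$
stays exact modulo any power of $L$, so $B^0$ satisfies \eqref{star}. By openness, so does $B^\varepsilon$ for some $\varepsilon\ne0$. For this $\varepsilon$ the generator $vFG$ is redundant, and $B^\varepsilon$ is the required example.
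\end{proof}

\subsection{Letterplace ideals}
In this subsection $P$ is fixed and $r$ may be any nonnegative integer. Let $\tR=K[Z_{p,k}\mid p\in P,\ 0\le k\le r]$. The \emph{letterplace ideal} of $P$ is
$$\Lambda=(Z_{p_0,0}Z_{p_1,1}\cdots Z_{p_r,r}\mid p_0\le\dots\le p_r\text{ in }P).$$
We use the following result \cite[Theorems 1.1 and 2.4]{EHM}; see also \cite[Sections 1 and 2]{FGH}.

\begin{lemma}[Ene--Herzog--Mohammadi]\label{ehm}
The ring $\tR/\Lambda$ is Cohen--Macaulay, and
$$\Lambda=\bigcap_\sigma\,(Z_{p,\sigma(p)}\mid p\in P),$$
where $\sigma$ runs over the order-preserving maps $P\to\{0,\dots,r\}$. In particular, $\Lambda$ has height $h$.
\end{lemma}

Call a graded $K$-algebra map $\varphi\colon\tR\to S$ \emph{admissible} if $A_\varphi=S/\varphi(\Lambda)S$ is Artinian. Then $\varphi$ is surjective and $A_\varphi$ is an Artinian reduction of $\tR/\Lambda$. The Hilbert functions of $A_\varphi$ and of its socle are determined by the graded Betti numbers of $\tR/\Lambda$, so they do not depend on $\varphi$.

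As in \cite{FGH}, we compare two specializations. The maps $Z_{p,k}\mapsto\ell_{p+k}$ give the Artinian reductions of $R/\init(I_t)$. If we index the variables of $S$ by $P$, the map $Z_{p,k}\mapsto Y_p$ gives the monomial algebra
$$M=S/(Y_{p_0}\cdots Y_{p_r}\mid p_0\le\dots\le p_r\text{ in }P).$$
The facts we need can be read off from $M$. The last Betti numbers of arbitrary letterplace ideals are described in \cite[Proposition 3.17]{DFN}.

\begin{lemma}\label{hilb}
Let $\varphi$ be admissible and $A=A_\varphi$.
\begin{itemize}
\item[$i$)] $A_j=S_j$ for $j\le r$, and $A_j=0$ for $j>ar$.
\item[$ii$)] $\soc(A)_j\ne0$ for $r\le j\le ar$. If $a\ge2$, then $\dim\soc(A)_r=r+1$.
\item[$iii$)] If $a=b=2$, then $\dim A_j=\dim A_{2r-j}$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $A=M$. A monomial is nonzero in $M$ exactly when its exponents add up to at most $r$ along every chain of $P$. As $P$ is a union of $a$ chains, $i$) follows.

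For $1\le k\le a$, the set $Q_k=\{(i,j)\in P\mid i+j=k+1\}$ has $k$ elements and meets every maximal chain exactly once. Put $w_k=\prod_{p\in Q_k}Y_p$. The exponents of $w_{k_1}\cdots w_{k_r}$ add up to exactly $r$ along every maximal chain, so this monomial is a nonzero socle element. Its degree $k_1+\dots+k_r$ can be any integer from $r$ to $ar$. A monomial of degree $r$ lies in the socle exactly when each element of its support is comparable with all of $P$. For $a\ge2$, this means that it involves only $Y_{(1,1)}$ and $Y_{(a,b)}$. This proves $ii$).

For $a=b=2$, sort the monomials by their total degree $k$ in $Y_{(1,1)}$ and $Y_{(2,2)}$. The Hilbert series of $M$ is then
$$\sum_{k=0}^r(k+1)\lambda^k(1+\lambda+\dots+\lambda^{r-k})^2,$$
and each summand is symmetric about degree $r$.
\end{proof}

In particular, Yu's bound $\beta_{h,h+t-1}(R/\init(I_t))\ge t$ is an equality whenever $t<m$.

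\section{A study of the kernel of $\times L^s$}\label{study}

\subsection{A filtration by complete intersections}
Split $P$ into
$$D=\{(i,j)\mid i+j\le a\},\quad Q=\{(i,j)\mid i+j=a+1\},\quad U=P\setminus(D\cup Q).$$
The set $Q$ is an antichain with $a$ elements. Let $\Pi$ be the set of order-preserving maps $\pi\colon D\cup U\to\{0,\dots,r\}$. For $\pi\in\Pi$, define
\begin{align*}
\pi^-(p)&=\max(\{0\}\cup\{\pi(p')\mid p'<p\})&&\text{for }p\in D\cup Q,\\
\pi^+(p)&=\min(\{r\}\cup\{\pi(p')\mid p'>p\})&&\text{for }p\in Q\cup U.
\end{align*}
Note that $\pi^-(q)\le\pi^+(q)$ for $q\in Q$. We attach to $\pi$ an ideal and a monomial of $\tR$:
\begin{align*}
C_\pi&=\big(Z_{p,\pi(p)}\mid p\in D\cup U\big)+\Big(\prod_{k=\pi^-(q)}^{\pi^+(q)}Z_{q,k}\ \Big|\ q\in Q\Big),\\
w_\pi&=\prod_{p\in D}\ \prod_{\pi^-(p)\le k<\pi(p)}Z_{p,k}\ \cdot\ \prod_{p\in U}\ \prod_{\pi(p)<k\le\pi^+(p)}Z_{p,k}.
\end{align*}
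The ideal $C_\pi$ is a complete intersection of height $h$, and no variable of $w_\pi$ occurs in its generators. Put
$$\delta_\pi=\deg w_\pi,\qquad e_\pi=\sum_{q\in Q}\big(\pi^+(q)-\pi^-(q)\big).$$

\begin{proposition}\label{filt}
Let $\varphi$ be admissible. Then $A_\varphi$ has a filtration by homogeneous ideals whose successive quotients are the modules $B_\pi(-\delta_\pi)$, $\pi\in\Pi$, where $B_\pi=S/\varphi(C_\pi)$ is an Artinian complete intersection of socle degree $e_\pi$. Moreover,
\begin{equation}\label{bound}
e_\pi\ge a(r-\delta_\pi).
\end{equation}
\end{proposition}

\begin{proof}
An order-preserving extension $\sigma$ of $\pi$ to $P$ is obtained by choosing each $\sigma(q)$, $q\in Q$, independently between $\pi^-(q)$ and $\pi^+(q)$. Hence $C_\pi$ is the intersection of the primes of Lemma \ref{ehm} that belong to these extensions, and $\Lambda=\bigcap_{\pi\in\Pi}C_\pi$.

Write $\pi\preceq\pi'$ if $\pi\le\pi'$ on $D$ and $\pi\ge\pi'$ on $U$. List $\Pi$ as $\pi_1,\dots,\pi_\mu$ in a way that refines $\preceq$. Set $\Lambda_0=\tR$ and $\Lambda_i=C_{\pi_1}\cap\dots\cap C_{\pi_i}$. Fix $i\ge1$ and put $\pi=\pi_i$.

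\smallskip
\noindent\textbf{Step 1:} $w_\pi\in\Lambda_{i-1}$.
It is enough to show that $w_\pi\notin C_{\pi'}$ implies $\pi\preceq\pi'$. Suppose that $\pi'(p)<\pi(p)$ for some $p\in D$, and take a minimal such $p$. For all $p'<p$ we have $\pi(p')\le\pi'(p')\le\pi'(p)$, so $\pi^-(p)\le\pi'(p)<\pi(p)$. Then $Z_{p,\pi'(p)}$ divides $w_\pi$, and $w_\pi\in C_{\pi'}$. Likewise, a maximal $p\in U$ with $\pi'(p)>\pi(p)$ satisfies $\pi'(p)\le\pi^+(p)$, and again $w_\pi\in C_{\pi'}$.

\smallskip
\noindent\textbf{Step 2:} Every monomial $w\in\Lambda_{i-1}\setminus C_\pi$ is divisible by $w_\pi$.
Suppose that a variable $Z_{p,k}$ of the square-free monomial $w_\pi$ does not divide $w$. Changing the value of $\pi$ at $p$ to $k$ gives a map $\pi'\in\Pi$ with $\pi'\prec\pi$. The intervals $[\pi^-(q),\pi^+(q)]$ can only grow under this change. So every generator of $C_{\pi'}$ other than $Z_{p,k}$ is a multiple of a generator of $C_\pi$. Hence $w\notin C_{\pi'}$, which contradicts $w\in\Lambda_{i-1}$.

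\smallskip
\noindent\textbf{Step 3:} Specialization.
By Steps 1 and 2, the module $\Lambda_{i-1}/\Lambda_i\cong(\Lambda_{i-1}+C_\pi)/C_\pi$ is generated by $w_\pi$, which is a nonzerodivisor modulo $C_\pi$. We obtain exact sequences
$$0\la(\tR/C_{\pi_i})(-\delta_{\pi_i})\la\tR/\Lambda_i\la\tR/\Lambda_{i-1}\la0.$$
The kernel of $\varphi$ is generated by a linear system of parameters $\underline\theta$ of $\tR/\Lambda$. Each $\tR/C_\pi$ is a Cohen--Macaulay quotient of $\tR/\Lambda$ of the same dimension, so $\underline\theta$ is a regular sequence on it. By induction on $i$, we get $\mathrm{Tor}_1^{\tR}(\tR/\Lambda_i,\tR/(\underline\theta))=0$. The sequences therefore stay exact modulo $\underline\theta$, and they give the filtration.

\smallskip
It remains to prove \eqref{bound}. Induction along the order gives
$$\pi(p)\le\sum_{p'\le p}\big(\pi(p')-\pi^-(p')\big)\qquad\text{for }p\in D,$$
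and dually $r-\pi(p)\le\sum_{p'\ge p}(\pi^+(p')-\pi(p'))$ for $p\in U$. Hence $\pi^-(q)+r-\pi^+(q)\le\delta_\pi$ for each $q\in Q$. Summing over the $a$ elements of $Q$ gives \eqref{bound}.
\end{proof}

\begin{example}
Let $a=b=2$, so that $D=\{(1,1)\}$ and $U=\{(2,2)\}$. A map $\pi\in\Pi$ is a pair of values $0\le i\le j\le r$, with $\delta_\pi=r-(j-i)$ and $e_\pi=2(j-i)$. All the modules $B_\pi(-\delta_\pi)$ are thus symmetric about the same degree $r$. This is why the SLP holds for $m=n=t+1$.
\end{example}

\begin{proof}[Proof of Theorem \ref{inj}]
The inequality in the theorem reads $s\le a(r-j)$. Assume first that it holds. If $a=1$, then $j+s\le r$ and the assertion follows from Lemma \ref{hilb} $i$). So let $a\ge2$, and apply Proposition \ref{filt} to $\varphi(Z_{p,k})=\ell_{p+k}$.

We claim that distinct variables $Z_{p,k}$, $Z_{p',k'}$ occurring in the generators of one ideal $C_\pi$ correspond to distinct positions of $\ell$. If $p+k=p'+k'$, we may assume that $p<p'$ and $k>k'$. Since $p$ and $p'$ are not both in $Q$, some order-preserving extension $\sigma$ of $\pi$ has $\sigma(p)=k$ and $\sigma(p')=k'$. This forces $k\le k'$, a contradiction.

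Consequently, for general $(\ell,L)$, Lemma \ref{ci} applies to all the $B_\pi$. The degree $j$ component of $B_\pi(-\delta_\pi)$ is zero unless $\delta_\pi\le j$. In that case \eqref{bound} gives
$$2(j-\delta_\pi)+s\le a(j-\delta_\pi)+a(r-j)=a(r-\delta_\pi)\le e_\pi.$$
So $\times L^s$ is injective in degree $j$ on every successive quotient, and hence on $A$.

Now assume $s>a(r-j)$, and let the Artinian reduction $A=S/J(\ell)$ and the form $L$ be arbitrary. If $r\le j\le ar$, then $\soc(A)_j\ne0$ by Lemma \ref{hilb} $ii$), and $\times L^s$ is not injective. For $j<r$, put $f=\ell_{11}\ell_{22}\cdots\ell_{jj}$ and
$$J'=(\ell_{p_j+j}\cdots\ell_{p_r+r}\mid p_j\le\dots\le p_r\text{ in }P).$$
Then $fJ'\se J(\ell)\se J'$. In particular, $Z_{p,k}\mapsto\ell_{p+(j+k)}$ is admissible for the parameter $r-j$ in place of $r$. Lemma \ref{hilb} $i$) gives $L^s\in J'$, so $fL^s=0$ in $A$. For each $0\le k\le r$, the $h$ forms $\ell_{p+k}$, $p\in P$, generate an ideal containing $J(\ell)$, so they are linearly independent. Thus $f$ is a nonzero element of $S_j=A_j$.
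\end{proof}

\begin{corollary}\label{square}
If $m=n=t+1$, then $\times L^{2r-2j}\colon A_j\to A_{2r-j}$ is bijective for $0\le j\le r$ and general $(\ell,L)$. In particular, $R/\init(I_t)$ has the SLP.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{inj} and Lemma \ref{hilb} $iii$). Consider $\times L^s\colon A_j\to A_{j+s}$ with $j+s\le2r$. It is injective if $2j+s\le2r$. Otherwise the bijection $A_{2r-j-s}\to A_{j+s}$ factors through it, so it is surjective.
\end{proof}

\subsection{The kernel in degree $t-1$}
For $P'\se P$ and $c,d\ge0$, consider the products
$$\ell_{p_0}\ell_{p_1+1}\cdots\ell_{p_{d-1}+(d-1)},\qquad p_0\le\dots\le p_{d-1}\text{ in }P',$$
where $\ell$ is a sufficiently large matrix of linear forms in $c$ variables. Let $\rho(P',d,c)$ be the dimension of the space of $K$-linear relations among these products for general $\ell$. Any particular $\ell$ gives an upper bound for it. We have $\rho(P',d,c)=0$ if $d=0$ or $P'=\emptyset$. For nonempty $P'$, set
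$$\kappa_d(P')=\rho(P',d,|P'|-1),$$
so that $\kappa_0(P')=0$ and $\kappa_1(P')=1$.

\begin{lemma}\label{delete}
We have $\rho(P',d,c)=0$ whenever $c\ge|P'|$. Moreover, if $d\ge1$, $|P'|\ge2$, and $p$ is a minimal or maximal element of $P'$, then
\begin{itemize}
\item[$i$)] $\kappa_d(P')\le\kappa_d(P'\setminus\{p\})$ if $p$ is incomparable with some element of $P'$;
\item[$ii$)] $\kappa_d(P')\le\kappa_d(P'\setminus\{p\})+\kappa_{d-1}(P')$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ be minimal or maximal in a nonempty $P'$, and let $P'_p$ be the set of elements of $P'$ comparable with $p$, including $p$. We show that
\begin{equation}\label{rec}
\rho(P',d,c)\le\rho(P'\setminus\{p\},d,c-1)+\rho(P'_p,d-1,c)\qquad(c,d\ge1).
\end{equation}
The first assertion follows from \eqref{rec} by induction on $|P'|+d$. Then $i$) and $ii$) are the case $c=|P'|-1$.

Suppose that $p$ is minimal, and set $u=\ell_p$. A multichain containing $p$ starts with $p$. The products of these multichains are therefore $u$ times the products of the $(d-1)$-multichains of $P'_p$, formed from the matrix $(\ell_{i+1,j+1})$. Their relations form a space of dimension $\rho(P'_p,d-1,c)$.

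The remaining products do not use the position $p$ of $\ell$, because $p'+k=p$ implies $p'\le p$. So, for general $\ell$, their relations modulo $u$ form a space of dimension $\rho(P'\setminus\{p\},d,c-1)$. Reduction modulo $u$ maps the space of all relations to this space, and its kernel consists of the relations among the products of the first kind. This proves \eqref{rec}. For maximal $p$, the same argument applies with $u=\ell_{p+(d-1)}$ and the last term of each multichain.
\end{proof}

For $a,b\ge2$, write $P^\circ=P^\circ_{a,b}=P_{a,b}\setminus\{(1,1),(a,b)\}$.

\begin{lemma}\label{inner}
Let $2\le a\le b$, $b\ge3$ and $d\ge2$. Then $\kappa_d(P^\circ_{a,b})=0$ unless $(d,a,b)=(2,2,3)$, and $\kappa_2(P^\circ_{2,3})\le1$.
\end{lemma}

\begin{proof}
Delete from $P^\circ_{a,b}$ the elements $(a,b-1),(a-1,b),(a-2,b),\dots,(1,b)$, in this order. Each is maximal when it is deleted. The first is incomparable with $(1,b)$, and the others with $(a,1)$. Lemma \ref{delete} $i$) gives $\kappa_d(P^\circ_{a,b})\le\kappa_d(P^\circ_{a,b-1})$. In the same way, $\kappa_d(P^\circ_{a,b})\le\kappa_d(P^\circ_{a-1,b})$ if $a\ge3$. This leaves three cases.

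\smallskip
\noindent\textbf{Case 1:} $(a,b)=(2,3)$ and $d\ge2$.
The poset $P^\circ$ has four elements, with relations $(1,2)<(2,2)$, $(2,1)<(2,2)$ and $(1,2)<(1,3)$. They lie on different diagonals, so the forms $\ell_{p+k}\in K[x,y,z]$ can be chosen independently. Take
$$\ell_{(2,2)+k}=x,\qquad\ell_{(1,2)+k}=y,\qquad\ell_{(2,1)+k}=\ell_{(1,3)+k}=z$$
for all $k$, with the two exceptions $\ell_{(2,1)+(d-1)}=y$ and $\ell_{(1,3)+1}=x+z$. The $3d+1$ products are the distinct monomials
$$x^iy^{d-i}\ \ (0\le i\le d),\qquad x^{d-i}z^i,\ \ y^{d-i}z^i\ \ (1\le i\le d-1),$$
together with $y(x+z)z^{d-2}$ and $(x+z)z^{d-1}$. Modulo the span of the listed monomials, the last two products are $xyz^{d-2}$ and $z^d$. So there is no relation for $d\ge3$, and there is exactly one for $d=2$.

\smallskip
\noindent\textbf{Case 2:} $(a,b)=(2,4)$ and $d=2$.
By Lemma \ref{delete} $i$), we may delete $(1,2)$ and $(2,3)$. The four remaining elements give the products
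$$\ell_{13}\ell_{24},\quad\ell_{13}\ell_{25},\quad\ell_{14}\ell_{25},\quad\ell_{21}\ell_{32},\quad\ell_{21}\ell_{33},\quad\ell_{22}\ell_{33}.$$
For $\ell_{13}=\ell_{24}=\ell_{32}=x$, $\ell_{14}=\ell_{25}=\ell_{22}=y$ and $\ell_{21}=\ell_{33}=z$, these are the six quadratic monomials in $x,y,z$.

\smallskip
\noindent\textbf{Case 3:} $(a,b)=(3,3)$ and $d=2$.
By Lemma \ref{delete} $i$), we may delete $(1,2)$, $(2,1)$, $(2,3)$ and $(3,2)$. The three remaining elements give $\ell_{13}\ell_{24}$, $\ell_{22}\ell_{33}$ and $\ell_{31}\ell_{42}$, which specialize to $x^2$, $xy$ and $y^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ker}]
Put $T=S/(L)$, a polynomial ring in $h-1$ variables. Since $A_r=S_r$, multiplication by $L$ identifies the kernel of $A_r\to A_t$ with the kernel of $J(\ell)_t\to T_t$. By Lemma \ref{delete}, the products generating $J(\ell)$ form a basis of $J(\ell)_t$. Hence the kernel has dimension $\kappa_t(P)$, and the cokernel $(A/LA)_t$ has dimension $\binom{h+t-2}t-\binom mt\binom nt+\kappa_t(P)$. It remains to compute $\kappa_t(P)$.

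If $a=b=2$, Corollary \ref{square} gives
$$\kappa_t(P)=\dim A_r-\dim A_{r+1}=\dim S_r-\dim S_{r-1}=\binom{t+1}2.$$
Now let $b\ge3$. Applying Lemma \ref{delete} $ii$) repeatedly to $(1,1)$ and then to $(a,b)$, we obtain
$$\kappa_t(P)\le\sum_{d=1}^t\kappa_d(P\setminus\{(1,1)\})\le\sum_{d=1}^t(t+1-d)\,\kappa_d(P^\circ).$$
If $(a,b)\ne(2,3)$, Lemma \ref{inner} yields $\kappa_t(P)\le t$. Equality holds because the kernel contains $\soc(A)_r$, which has dimension $t$.

If $(a,b)=(2,3)$, Lemma \ref{inner} yields $\kappa_t(P)\le2t-1$. For the opposite inequality we work in $T$, which has five variables. The number of $t$-multichains of $P$ with at most two terms in $P^\circ$ is
$$(t+1)+4t+7(t-1)=12t-6.$$
Put $u_k=\ell_{kk}$ and $v_k=\ell_{m+1-k,\,n+1-k}$. The product of each such multichain is divisible by one of the forms
$$g_i=u_1\cdots u_i\,v_1\cdots v_{t-2-i},\qquad0\le i\le t-2.$$
For $i\ge1$ we have $u_ig_{i-1}=v_{t-1-i}\,g_i$. So $g_{i-1}T_2\cap g_iT_2$ contains the five-dimensional space $u_ig_{i-1}T_1$, and
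$$\dim\sum_{i=0}^{t-2}g_iT_2\le15+10(t-2)=10t-5.$$
Therefore $\kappa_t(P)\ge(12t-6)-(10t-5)=2t-1$.
\end{proof}

\section{Lefschetz properties for $R/\init(I_t)$}\label{lef}

We first treat the failure of the WLP. As in \cite{Yu}, we show that the map from degree $t-1$ to degree $t$ is neither injective nor surjective. Here we count dimensions after dividing by two corner entries of the matrix, which covers the case $(4,5,6)$ as well.

\begin{proposition}\label{fail}
Let $t<m$. Then $R/\init(I_t)$ fails the WLP unless $m=n=t+1$ or $(t,m,n)\in\{(2,3,4),(2,3,5),(3,4,5)\}$.
\end{proposition}

\begin{proof}
Let $A=S/J(\ell)$ be any Artinian reduction and $L$ any linear form. By Lemma \ref{hilb} $ii$), $\times L\colon A_r\to A_t$ is not injective. Put $N=|P^\circ|=h-2$, and let $\nu_d$ be the number of $d$-multichains of $P^\circ$. The ring $S/(L,\ell_{11},\ell_{mn})$ is a polynomial ring in at least $N-1$ variables. A generator of $J(\ell)$ vanishes in it if its multichain contains $(1,1)$ or $(a,b)$, so at most $\nu_t$ generators survive. Hence $\times L\colon A_r\to A_t$ is not surjective if the inequality
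\begin{equation}\label{count}
\nu_d<\binom{N+d-2}{d}
\end{equation}
holds for $d=t$.

The sequence $(\nu_d)$ is the Hilbert function of the Stanley--Reisner ring of the order complex of $P^\circ$. Macaulay's theorem \cite[Theorem 4.2.10]{BH} gives $\nu_{d+1}\le\nu_d^{\langle d\rangle}$. The function $x\mapsto x^{\langle d\rangle}$ is strictly increasing and sends $\binom{N+d-2}d$ to $\binom{N+d-1}{d+1}$. So \eqref{count} for $d$ implies \eqref{count} for $d+1$.

As $P^\circ$ has $\binom a2\binom b2$ incomparable pairs, $\nu_2=\binom{N+1}2-\binom a2\binom b2$. Thus \eqref{count} holds for $d=2$ exactly when $\binom a2\binom b2>ab-2$. This is true if $a\ge3$, and also if $a=2$ and $b\ge5$.

For $(a,b)=(2,4)$, the poset $P^\circ$ has $6$ elements, $9$ chains with two elements and $4$ chains with three elements. So $\nu_3=6+2\cdot9+4=28<35$, and \eqref{count} holds for $d\ge3$. For $(a,b)=(2,3)$ we have $\nu_4=13<15$, and \eqref{count} holds for $d\ge4$. The cases not covered are exactly those listed in the statement.
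\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $t=m$, then $a=1$ and $A=S/(Y_1,\dots,Y_h)^t$ by Lemma \ref{hilb} $i$). For $L\ne0$, each map $\times L^s$ is injective or has target zero, so the SLP holds. The case $m=n=t+1$ is Corollary \ref{square}. By Proposition \ref{fail}, only $(2,3,4)$, $(2,3,5)$ and $(3,4,5)$ remain.

For these three triples and general $(\ell,L)$, Theorem \ref{ker} shows that $\dim(A/LA)_t$ equals, respectively,
$$15-18+3=0,\qquad28-30+2=0,\qquad35-40+5=0.$$
So $\times L\colon A_j\to A_{j+1}$ is surjective for $j\ge r$. It is injective for $j<r$, and the WLP holds.

For $(2,3,4)$ and $(2,3,5)$ the top degree of $A$ is $2$. The only other map to consider is $\times L^2\colon A_0\to A_2$, which is injective by Theorem \ref{inj}. Hence the SLP holds.

For $(3,4,5)$, let $A$ and $L$ be arbitrary. By Theorem \ref{inj}, $\times L^3\colon A_1\to A_4$ is not injective, so its rank is less than $\dim A_1=6$. Each of the monomials $Y_{(2,1)}Y_{(1,2)}$, $Y_{(2,1)}Y_{(1,3)}$, $Y_{(2,2)}Y_{(1,3)}$ is supported on an antichain. Their squares and pairwise products are therefore six distinct nonzero monomials of $M_4$. Thus $\dim A_4\ge6$, the map is not surjective, and the SLP fails.
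\end{proof}

We now answer Question \ref{yuq}. Rename the variables of $R$ as $Y_1>Y_2>\dots>Y_{mn}$, and write $\init_{\mathrm{rev}}$ for the initial ideal in the degree reverse lexicographic order.

\begin{corollary}\label{gin}
Let $m=n=t+1$. Over any infinite field, both $\gin(\init(I_t))$ and $\gin(I_t)$ are equal to
$$(Y_1,Y_2,Y_3)^t+\sum_{i=0}^{t-1}(Y_1,Y_2,Y_3)^i\,Y_4^{\,2t-2i-1}.$$
\end{corollary}

\begin{proof}
Let $I$ be $\init(I_t)$ or $I_t$. In both cases $R/I$ is Cohen--Macaulay of codimension $4$, with the same Hilbert function. It has the SLP, by Corollary \ref{square} and the result of Wiebe and Murai recalled in the introduction. After a general change of coordinates, $Y_5,\dots,Y_{mn}$ is a regular sequence on $R/I$, and $Y_4$ is a strong Lefschetz element of the quotient $S/J$ \cite[Lemma 3.1]{Mu}. Here $S=K[Y_1,\dots,Y_4]$. By the standard properties of the reverse lexicographic order \cite[Proposition 15.12 and Theorem 15.13]{Ei}, $\gin(I)=\init_{\mathrm{rev}}(J)R$.

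The Hilbert function of $S/J$ is symmetric about $r$ and agrees with that of $S$ up to degree $r$. Fix $0\le k<r$. The map $\times Y_4^{2r-2k}\colon(S/J)_k\to(S/J)_{2r-k}$ is bijective. So for each monomial $w$ of degree $2r-k$ there is $f\in S_k$ with $w-Y_4^{2r-2k}f\in J$. If $Y_4^{2r-2k}$ does not divide $w$, then $w$ is the leading monomial of this element. The number of the other monomials of degree $2r-k$ is $\dim S_k=\dim(S/J)_{2r-k}$, so none of them lies in $\init_{\mathrm{rev}}(J)$.

Thus $\init_{\mathrm{rev}}(J)$ is zero in degrees at most $r$ and contains all monomials of degree greater than $2r$. In degree $2r-k$ it is spanned by the monomials not divisible by $Y_4^{2r-2k}$. Equivalently, if $w'$ is a monomial of degree $i$ in $Y_1,Y_2,Y_3$, then $w'Y_4^d\in\init_{\mathrm{rev}}(J)$ exactly when $2i+d>2r$. This is the displayed ideal.
\end{proof}

\begin{remark}
The proof shows that each graded component of $\init_{\mathrm{rev}}(J)$ is spanned by an initial segment of the reverse lexicographic order. For $I=I_t$, the ideal $J$ is generated by the $(n-1)$-minors of a general $n\times n$ matrix of linear forms in four variables. Gopalakrishnan \cite{Go} conjectured this property of $J$, related it to Lefschetz properties, and assumed it in his complexity estimates for the MinRank problem. In characteristic zero, the SLP of $R/I_t$ for square matrices was already deduced in \cite[Remark 4.6]{Yu} from the Lefschetz theorem for simplicial spheres.
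\end{remark}

\begin{remark}
Outside the Lefschetz cases, we do not determine the ranks of all the maps $\times L^s$. The results above do show that maximal rank fails in a wide range of degrees. Let $a\ge2$, and take $\pi$ equal to $0$ on $D$ and to $r$ on $U$. Then $B_\pi$ is a quotient of $A$ with Hilbert series $(1+\lambda+\dots+\lambda^r)^a$. Its coefficients are symmetric and increase strictly up to degree $\lfloor ar/2\rfloor$ \cite{RRR}. So $\times L^s\colon A_j\to A_{j+s}$ is not surjective for $1\le s<ar-2j$. By Theorem \ref{inj}, it is neither injective nor surjective whenever
$$\max\{0,a(r-j)\}<s<ar-2j.$$
In particular, $\times L$ fails to have maximal rank in every degree $j$ with $t-1\le j<\lfloor(m-t+1)(t-1)/2\rfloor$.
\end{remark}

\end{document}
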